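# Metropolis–Hastings chains with no fast Markovian coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many unbiased estimators and convergence diagnostics for Markov chain Monte Carlo run two copies of a chain under a Markovian coupling until they meet. Much work has gone into finding couplings of the Metropolis–Hastings (MH) kernel that meet about as fast as the chain mixes. We show that such couplings need not exist, even for optimally scaled random walk Metropolis on a smooth, strongly log-concave, nearly Gaussian target. For every $\beta<1$ we construct such a target on $\mathbb R^d$ on which the chain mixes in $O(d\log d)$ steps, while every Markovian coupling needs $\exp(d^\beta)$ steps to meet. We then show that meeting times can be superpolynomial even when the condition number tends to one.

## 1. Introduction

Couplings of Markov chains are now computational tools as well as proof devices. They remove the bias of MCMC estimators [12, 14] and give computable bounds on the distance to stationarity [3]. Their cost and quality are governed by the time the two chains take to meet.

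Some coupling always meets as fast as total variation allows [13], but it may use the entire future of both chains. The couplings used in practice are Markovian. For MH algorithms, O'Leary and Wang [18] showed that every transition kernel coupling consists of a proposal coupling followed by an acceptance coupling. They left open how efficient the best of these can be. For the random walk Metropolis (RWM) algorithm the evidence has been encouraging. The chain mixes in nearly linear time on well-conditioned log-concave targets [1], and a series of increasingly refined couplings perform well in experiments and in scaling limits [14, 17, 20, 22].

In this paper we show that the best Markovian coupling can be almost exponentially slower than the chain. We use RWM with the standard step size $\ell/\sqrt d$, for any fixed $\ell$. This includes the choice with acceptance rate $0.234$ [21]. For $0<\beta<\alpha<1$ we construct a strongly log-concave target with condition number at most about $d^\alpha$ on which no Markovian coupling is likely to meet within $\exp(d^\beta)$ steps. This is close to the worst possible, since running the chains almost independently gives meeting within $\exp(O(d\log d))$ steps. A second construction has condition number $1+o(1)$ and a density within a factor $1+o(1)$ of the standard Gaussian. There, every Markovian coupling needs $d^{c\log\log d}$ steps.

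For theory, this means that the polynomial mixing of RWM at this step size, known through isoperimetry, cannot be recovered in general from any Markovian coupling. For practice, it means that no design of proposal and acceptance couplings can guarantee polynomial cost over all well-conditioned log-concave targets. This holds even if the coupling uses the whole past and unlimited computation.

Section 2 states and proves the main result, and Section 3 treats well-conditioned targets. Section 4 draws consequences for common coupling methods. Section 5 discusses limitations and open questions. The appendix contains the upper bounds.

## 2. Metropolis–Hastings meeting times

In this section we prove the main lower bound, Theorem 2.2. Lemmas 2.3–2.6 are general tools, and Lemmas 2.7–2.9 build the target. The key step is Lemma 2.10, which shows that every Markovian coupling must sometimes move one chain without the other.

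### 2.1. Notation and setting

Fix $\ell>0$, put $\sigma=\ell/\sqrt d$, and take $d$ large. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $\ell$ and, where these appear, on $\alpha,\beta$. All estimates are uniform over states and couplings. We write $Z$ for a standard Gaussian vector, $\gamma$ for its law, $\Phi$ for the normal distribution function, and $\hat x=x/|x|$.

Our targets are $\pi\propto e^{-U}$ with $U(x)=|x|^2/2+\psi(x)$. The RWM kernel $P$ proposes $x'=x+\sigma Z$ and accepts with probability $a(x,x')=1\wedge e^{U(x)-U(x')}$. The acceptance rate at $x$ is $a(x)=\mathbb E\,a(x,x+\sigma Z)$. We write $P_0$ and $a_0$ for these objects when $\psi=0$.

For a smooth function $f$, define the random increment $\Delta f(x)=f(x+\sigma Z)-f(x)$ and
$$s_f(x)=\|\Delta f(x)\|_{L^2},\qquad s'_f(x)=\sigma\,\|\langle \hat x,\nabla f(x+\sigma Z)\rangle\|_{L^2}.$$
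Every $\psi$ in this paper is smooth and satisfies
$$\nabla^2\psi\succeq -\tfrac12 I,\qquad |\nabla\psi|\le\sqrt d,\qquad \sup_x s_\psi(x)=o(1).\tag{1}$$
By symmetry of $Z$ and Jensen's inequality, $a_0\ge e^{-\ell^2/2}/2$. Since $|a-a_0|\le s_\psi$, we have $a\ge a_{\min}:=e^{-\ell^2/2}/4$. The density $k(x,\cdot)$ of accepted moves satisfies
$$\|k(x,\cdot)-k(y,\cdot)\|_{L^1}\le|x-y|\Big(\sigma^{-1}+\sup_{[x,y]}|\nabla U|\Big).\tag{2}$$

**Definition 2.1.** A *Markovian coupling* is a process $(X_t,Y_t)$, adapted to a filtration $(\mathscr F_t)$, such that given $\mathscr F_t$, $X_{t+1}$ has law $P(X_t,\cdot)$ and $Y_{t+1}$ has law $P(Y_t,\cdot)$. It is *$W$-warm* if the law of $(X_0,Y_0)$ is at most $W\,\pi\otimes\pi$. Its meeting time is $\tau=\inf\{t:X_t=Y_t\}$.

Such couplings are also called co-adapted. They include all transition kernel couplings in the sense of [18], and they may also depend on time and on the past. A step is a *split* if exactly one of the chains moves. We write $\mathsf p_B$ for the probability of at least one split in the first $B$ steps.

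### 2.2. Main result

Markovian couplings can fail to attain the correct asymptotic rate of convergence [2, 4, 7]. The closest precedent for our result is due to Kumar and Ramesh [15]. They found graphs on which every Markovian coupling of the Jerrum–Sinclair chain on matchings takes exponential time. For RWM, exponential meeting times have been observed for particular couplings, and better couplings removed the problem in those examples [14, 17, 22]. We know of no earlier superpolynomial lower bound for all Markovian couplings of a rapidly mixing RWM chain on a log-concave target.

**Theorem 2.2.** *Fix $\ell>0$ and $0<\beta<\alpha<1$. For all large $d$ there is a smooth potential $U$ on $\mathbb R^d$ with*
$$(1-o(1))I\preceq\nabla^2U\preceq d^\alpha I,\qquad\|\pi-\gamma\|_{\rm TV}=o(1),$$
*for which RWM has the following properties.*

1. *Its stationary acceptance rate is $2\Phi(-\ell/2)+o(1)$. For all $x$ and all $s\ge1$,*
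$$\|P^n(x,\cdot)-\pi\|_{\rm TV}\le e^{-s}\quad\text{whenever}\quad n\ge C(|x|^2+d\log d+ds).\tag{3}$$
2. *Every $W$-warm Markovian coupling satisfies*
$$\mathbb P\big(|X_t-Y_t|\le d^{\beta/2}\text{ for some }t\le e^{d^\beta}\big)\le We^{-d^\beta}.$$

As in [15], we show that the distance between the chains drifts upward under every coupling. The drift comes from splits, whose harmful effect was emphasized by Papp and Sherlock [20]. A split adds about $\ell^2$ to the squared distance $r^2$, while the curvature of $U$ removes only about $r^2/d$ per step. It therefore suffices to force splits at a rate well above $r^2/d$.

A split has probability at least $|a(X_t)-a(Y_t)|$. This alone is not enough, since a coupling may be able to keep one scalar nearly equal in the two chains at little cost. But to avoid splits, a Markovian coupling must also equalize the forecasts $Pa,\dots,P^ma$. We design $\psi$ so that these numbers occasionally display a label, and so that distant chains have access to different labels.

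### 2.3. The distance between coupled chains

Put $D_t=X_t-Y_t$, $\xi_t=D_{t+1}-D_t$ and $\chi_t=\langle\hat D_t,\xi_t\rangle$, where $\hat D_t$ is a fixed unit vector if $D_t=0$. Given $\mathscr F_t$, each chain's displacement along $\hat D_t$ is stochastically dominated in absolute value by $\sigma|Z_1|$. So for $B\le\log^2d$, the event
$$\mathcal E=\{|\chi_t|\le 1/(8\log^2d)\text{ for all }t<B\}$$
fails with probability at most $u_0:=\exp(-d/\log^5d)$. Since $|D_{t+1}|\ge|D_t|+\chi_t$, on $\mathcal E$ we have
$$|D_t|\ge|D_s|-\tfrac18\qquad(s\le t\le B).\tag{4}$$

**Lemma 2.3.** *Start a Markovian coupling at $(x,y)$ with $r=|x-y|\ge1$. Let $1\le B\le\log^2d$ and $Q=\sum_{t<B}|\xi_t|^2$.*

1. *We have $\mathbb E[Q\wedge1]\ge c\,\mathsf p_B-e^{-cd}$.*
2. *Let $w=1\wedge s_\psi$, and suppose $\mathbb Ew(X_t)^2$ and $\mathbb Ew(Y_t)^2$ are at most $\sigma^2r^2$ for $t<B$. Let $\theta\ge1$ satisfy $\theta\sigma r\le\log^{-4}d$. Then there is a random variable $A$ with*
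$$|\mathbb EA|+\mathbb E[A^2e^{2\theta|A|}]\le CB\sigma^2r^2$$
*such that on $\mathcal E$ we have $|A|\le r^2/2$ and $|D_B|^2\ge r^2+A+(Q\wedge1)$.*

*Proof.* At a split, $|\xi_t|$ is the length of an accepted proposal. A proposal is shorter than $\ell/2$ with probability at most $e^{-cd}$. This gives the first claim.

Let $\zeta=B\wedge\min\{t:|D_t|>2r\}$ and $A=2\sum_{t<\zeta}|D_t|\chi_t$. On $\mathcal E$ we have $|A|\le r/2$. If $\zeta=B$, then $|D_B|^2=r^2+A+Q$. If $\zeta<B$, then (4) gives $|D_B|^2\ge3r^2$ on $\mathcal E$. This proves the pathwise claims.

The map $u\mapsto1\wedge e^{-u}$ is 1-Lipschitz, so
$$|a_0(x,x+\sigma Z)-a_0(y,y+\sigma Z)|\le\sigma|\langle x-y,Z\rangle|.$$
Also $\|(a-a_0)(x,x+\sigma Z)\|_{L^2}\le w(x)$. Therefore
$$|\mathbb E[\chi_t\mid\mathscr F_t]|\le\sigma^2|D_t|+\sigma w(X_t)+\sigma w(Y_t).$$
Thus the predictable part of $A$ has $L^2$ norm at most $CB\sigma^2r^2\le1$. The martingale part has variance at most $CB\sigma^2r^2$. This bounds $\mathbb EA$ and $\mathbb EA^2$.

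Finally, $\theta|A|\le4\theta r\sum_{t<B}|\chi_t|$ has sub-Gaussian norm $O(\log^{-2}d)$. So the event $\{\theta|A|>1\}$ contributes less than any power of $1/d$ to $\mathbb E[A^2e^{2\theta|A|}]$. ∎

We will use Lemma 2.3 through the inequality
$$e^{\Xi-g/2}\le1+\Xi+\Xi^2e^{|\Xi|}-g/6\qquad(\Xi\in\mathbb R,\ g\in[0,1]).\tag{5}$$
It follows from $e^{-g/2}\le1-g/3$, the bound $ge^\Xi\ge g(1+\Xi)\ge(g-\Xi^2)/2$, and Taylor's theorem.

**Lemma 2.4.** *Let $V:\mathbb R^d\times\mathbb R^d\to[0,1]$ equal 1 when $|x-y|\le r_*$, where $r_*\ge1$, and let $G\subset\mathbb R^d$. Suppose that for $x,y\in G$ with $V(x,y)<1$ there is a measurable choice of $1\le B(x,y)\le\log^2d$ such that*
$$\mathbb EV(X_B,Y_B)\le V(x,y)+u$$
*for every Markovian coupling started at $(x,y)$. Then every $W$-warm Markovian coupling satisfies*
$$\mathbb P\Big(\min_{t\le n}|D_t|\le r_*/2\Big)\le W(\pi\otimes\pi)(V)+(n+1)\big(u+u_0+2W\pi(G^c)\big).$$

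*Proof.* Let $t_0=0$ and $t_{i+1}=t_i+B(X_{t_i},Y_{t_i})$. Stop at the first $i$ for which $V=1$ or a chain lies outside $G$. Given $\mathscr F_{t_i}$, the shifted process is again a Markovian coupling. Hence the stopped sequence $V(X_{t_i},Y_{t_i})-iu$ is a supermartingale. The probability of stopping with $V=1$ by index $n$ is therefore at most $\mathbb EV(X_0,Y_0)+nu$.

Each chain has law at most $W\pi$ at all times. So one of them leaves $G$ by time $n$ with probability at most $2(n+1)W\pi(G^c)$. Outside these two events, $|D_{t_i}|>r_*$ whenever $t_i\le n$. Now apply (4) to each block. ∎

### 2.4. Information carried by the acceptance rate

We first approximate $P$ on functions that vary little in the radial direction. Put $a_*=2\Phi(-\ell/2)$.

**Lemma 2.5.** *Let $d^{-1/2}\le\delta\le1/2$ and $\big||x|/\sqrt d-1\big|\le\delta$. Then at $x$,*
$$\begin{aligned}Pf-f&=a_*\,\mathbb E\Delta f+O\big(s_f'+(\delta+s_\psi)s_f\big),\\ a&=a_0-\tfrac{a_*}2\,\mathbb E\Delta\psi+O\big(s_\psi'+(\delta+s_\psi)s_\psi+1/d\big),\\ Pa_0-a_0&=O(1/d).\end{aligned}$$

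*Proof.* Write $Z=z\hat x+Z^\perp$ and $S=\sigma^2|Z^\perp|^2/2$. Then $\|S-\ell^2/2\|_{L^2}\le C\delta$, and
$$U(x+\sigma Z)-U(x)=\sigma|x|z+\sigma^2z^2/2+S+\Delta\psi.\tag{6}$$
Let $\tilde\Delta f$ be $\Delta f$ with $z$ replaced by an independent copy. It has the law of $\Delta f$ and is independent of $z$. The Gaussian Poincaré inequality in $z$ gives $\|\Delta f-\tilde\Delta f\|_{L^2}\le\sqrt2s_f'$.

Define $\mathcal A(v,u)=\mathbb E[1\wedge e^{-vz-u}]$. Its first and second derivatives are bounded for $v\ge\ell/2$. At $(\ell,\ell^2/2)$ we have $\mathcal A=a_*$ and $\partial_u\mathcal A=-a_*/2$.

We have $Pf-f=\mathbb E[a(x,x+\sigma Z)\Delta f]$. By (6), the first factor is within $O(\delta+s_\psi)$ of $1\wedge e^{-\ell z-\ell^2/2}$ in $L^2$. Replacing $\Delta f$ by $\tilde\Delta f$ proves the first formula.

For the second, drop $\sigma^2z^2/2$ from (6), replace $\Delta\psi$ by $\tilde\Delta\psi$, and integrate over $z$. This gives
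$$a-a_0=\mathbb E\big[\mathcal A(\sigma|x|,S+\tilde\Delta\psi)-\mathcal A(\sigma|x|,S)\big]+O(s'_\psi+1/d).$$
The formula follows from Taylor's theorem and Cauchy–Schwarz.

Finally, $a_0$ is radial and $\sigma$-Lipschitz, and $\mathbb E\big||x+\sigma Z|-|x|\big|\le C\sigma$. This gives the third formula. ∎

The next lemma says that a coupling with few splits must match each approximate eigenfunction appearing in $a$. Its algebra is the familiar observability argument for a diagonal linear system.

**Lemma 2.6.** *Suppose $a=f_0+\dots+f_m+\mathsf e$ and $Pf_k=\mu_kf_k+\mathsf e_k$, with $\mu_0,\dots,\mu_m$ distinct. Let $q_k$ be the Lagrange polynomials for these nodes, and let $L$ bound the sum of the absolute coefficients of each. Put*
$$O_k=q_k(P)a,\qquad\mathsf{err}=|\mathsf e|+\sum_k|\mathsf e_k|,\qquad\bar\mu=1\vee\max_k|\mu_k|.$$
*Then $|O_k-f_k|\le L\bar\mu^m\sum_{s=0}^mP^s\mathsf{err}$. Moreover, every Markovian coupling satisfies*
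$$\mathbb E|O_k(X_t)-O_k(Y_t)|\le L\,\mathsf p_B\qquad(t+m<B).$$

*Proof.* For $j\le m$ we have
$$P^ja=\sum_k\mu_k^jf_k+P^j\mathsf e+\sum_k\sum_{s<j}\mu_k^{j-1-s}P^s\mathsf e_k.$$
Taking linear combinations gives the first bound.

Given $\mathscr F_{t+j}$, the next step is a split with probability at least $|a(X_{t+j})-a(Y_{t+j})|$. Because the coupling is Markovian, $\mathbb E[a(X_{t+j})\mid\mathscr F_t]=P^ja(X_t)$, and likewise for $Y$. Hence $\mathbb E|P^ja(X_t)-P^ja(Y_t)|\le\mathsf p_B$, which gives the second bound. ∎

### 2.5. Construction of the target

We raise the Gaussian potential inside exponentially many random cones, each carrying a label. The use of many random caps is in the spirit of Nazarov's random polytopes [16].

Increasing $\beta$ strengthens the theorem, so we assume $\beta>2\alpha-1$. Set
$$\varepsilon=\frac{d^{\alpha-1}}{\log d},\qquad R=d^{\beta/2}\log d,\qquad\eta=\frac{(\alpha-\beta)\wedge(1-\alpha)}{10},$$
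$$n_0=d^{-\eta},\qquad\vartheta=d^{-2\eta},\qquad M=\tfrac\eta4\log d,\qquad\delta=3R/\sqrt d.$$
Then $\varepsilon=o(\sigma R)$, both $\delta$ and $\varepsilon$ are at most $\vartheta$, and $1/d\le\varepsilon\vartheta^2$. Let $\mathcal S_i=\{x:||x|-\sqrt d|\le iR\}$.

Choose a smooth, convex, 1-Lipschitz function $|x|_*$ that equals $|x|$ for $|x|\ge\sqrt d/2$ and has Hessian $O(d^{-1/2})$. For a unit vector $v$, put
$$h_v(x)=\sqrt d\,\big(\langle v,x\rangle-|x|_*/2\big).$$
This measures the depth of $x$ in a cone around $v$. We have $|\nabla h_v|\le\frac32\sqrt d$ and $\|\nabla^2h_v\|\le C$. On $\mathcal S_3$, $h_v(x)=\sqrt d\,|x|(\langle v,\hat x\rangle-\frac12)$.

**Lemma 2.7.** *Fix $\lambda\in\mathbb R$. Let $f=e^{\lambda h_v}$ and $\rho(\lambda)=\exp(\ell^2(3\lambda^2-2\lambda)/8)$.*

1. *Everywhere, $\mathbb Ee^{\lambda\Delta h_v}\le C_\lambda$. Hence $Pf$, $P_0f$ and $s_f$ are at most $C_\lambda f$.*
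2. *On $\mathcal S_3$, both $|\mathbb E\Delta f-(\rho(\lambda)-1)f|$ and $s_f'$ are at most $C_\lambda(\delta+|h_v|/d)f$.*
3. *There is $C_1=C_1(\ell)$ such that, with $T=\lceil C_1\log d\rceil$ and $\Pi_x=P_0^T(x,\cdot)$,*
$$\Pi_x\big(h_v\ge h_v(x)_+-3\log d\big)\le d^{-10}\quad\text{whenever }x\in\mathcal S_1\text{ and }h_v(x)\le R^2.$$

*Proof.* We have $\Delta h_v=\ell\langle v-\frac12\nabla|x|_*,Z\rangle-\mathsf R$, with $0\le\mathsf R\le C|Z|^2/d$. This gives part 1.

If $x\in\mathcal S_3$ and $|Z|\le2\sqrt d$, then
$$\mathsf R=\frac{\sqrt d\,\sigma^2|Z^\perp|^2}{2\,(|x+\sigma Z|+|x|+\sigma\langle\hat x,Z\rangle)}.$$
It follows that $\|\mathsf R-\ell^2/4\|_{L^2}\le C\delta$. We also have
$$|v-\hat x/2|^2=\frac34-\frac{h_v(x)}{\sqrt d\,|x|},\qquad\sigma\langle\hat x,\nabla h_v(x+\sigma Z)\rangle=\frac{\sigma h_v(x)}{|x|}+O(\sigma^2|Z|).$$
Part 2 follows from these identities, the Gaussian moment generating function, and Hölder's inequality.

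For part 3, all $T$ proposals have length at most $2\ell$, except with probability $Te^{-cd}$. On that event the chain stays in $\mathcal S_2$ and $h_v$ changes by at most $3\ell T\sqrt d$. This settles the case $h_v(x)<-4\ell T\sqrt d$.

Otherwise $|h_v|=o(d)$ along the path. Since $\rho(1/3)<1$, part 2 and Lemma 2.5 with $\psi=0$ give $P_0e^{h_v/3}\le(1-c)e^{h_v/3}$ there, with $c=c(\ell)$. Markov's inequality bounds the probability in question by $d(1-c)^T+Te^{-cd}$. ∎

We enlarge $C_1$ so that also $(1-a_{\min})^T\le d^{-10}$. By part 1 we can choose $H=C_2\log d$, with $C_2=C_2(\ell)\ge1$, such that
$$\Pi_x(h_v\ge0)\le d^{-1}e^{H+2h_v(x)}\quad\text{for all }x,v.\tag{7}$$
Next fix an integer $m$ with $\eta(m-1)\ge C_2+4$. The set of labels is
$$\mathcal L=\{1\}\times\big(d^{-\eta}\mathbb Z\cap[1,2]\big)^{m-1},\qquad\text{so that }|\mathcal L|\ge d^3e^H.$$

Given finitely many unit vectors $v_j$ with labels $b_j\in\mathcal L$, write $h_j=h_{v_j}$ and $\Lambda=0\vee\max_jh_j$. Cone $j$ is *active* at $z$ if $h_j(z)\ge-M$. For $\mathcal L'\subset\mathcal L$ we define two subsets of $\mathcal S_2$:

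- $\mathcal I(\mathcal L')$ consists of the points at which exactly one cone $j$ is active, and it has $0\le h_j\le6$ and $b_j\in\mathcal L'$.
- $\mathcal J(\mathcal L')$ consists of the points at which at most one cone $j$ is active, and any such cone has $h_j\le6$ and $b_j\notin\mathcal L'$.

**Lemma 2.8.** *There is a finite family $(v_j,b_j)$ with the following properties.*

1. *For $z\in\mathcal S_2$ and $s\ge0$, at most $d^2e^s$ cones have $h_j(z)\ge-s$.*
2. *We have $\gamma(z\in\mathcal S_1:\text{some cone is active})=o(1)$ and $\gamma(z\in\mathcal S_1:\Lambda(z)>R^2)\le e^{-R^2/4}$.*
3. *If $x\in\mathcal S_1$ and $\Lambda(x)\le R^2$, then $\Pi_x\big(\Lambda\le(\Lambda(x)-\log d)_+\big)=1-o(1)$.*
4. *If $x,y\in\mathcal S_1$, $|x-y|\ge10R$ and $\Lambda(x),\Lambda(y)\le\log d$, then some $\mathcal L'\subset\mathcal L$ satisfies*
$$\Pi_x(\mathcal I(\mathcal L'))\ge0.9\,n_0,\qquad\Pi_y(\mathcal J(\mathcal L'))\ge1-0.1\,n_0.$$

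*Proof.* Let $\nu$ be the multiple of the uniform measure on the sphere that gives mass $n_0$ to each cap $\{v:\langle v,\hat z\rangle\ge1/2\}$. Take a Poisson process with intensity $\nu$ and independent uniform labels. We show that it has all four properties with probability $1-o(1)$.

The density of $\langle v,\hat z\rangle$ is proportional to $(1-t^2)^{(d-3)/2}$. So its tail function is log-concave, with logarithmic derivative $-(2/3+o(1))d$ at $1/2$. The tangent line bound gives, for $z\in\mathcal S_2$ and $s\ge0$,
$$\nu(h_v(z)\ge s)\le n_0e^{-s/2},\qquad\nu(h_v(z)\ge-s)\le n_0e^s.\tag{8}$$
In particular, the mean number of active cones is at most $n_0e^M=d^{-3\eta/4}$. Property 2 follows from Markov's inequality.

Take $d^{-10}$-nets of $\mathcal S_1$ and $\mathcal S_2$, of size $e^{O(d\log d)}$. At a net point and for an integer $s\ge0$, the number of cones with $h_j\ge-s$ is Poisson with mean at most $e^s$. It exceeds $d^2e^{s-2}$ with probability at most $\exp(-d^2e^{s-2})$. A union bound and the Lipschitz bound on $h_v$ give Property 1.

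*Concentration.* We use Wu's inequality [23, Proposition 3.1]. Suppose that adding a point $v$ changes a bounded Poisson functional $\Psi$ by at most $q(v)$ in absolute value, where $q\le b$ and $\int q^2d\nu\le b'$. Then
$$\mathbb P(|\Psi-\mathbb E\Psi|>t)\le2\exp\Big(-\frac t{2b}\log\Big(1+\frac{bt}{b'}\Big)\Big).$$

Let $x$ be a net point of $\mathcal S_1$, and call $v$ *shallow at $x$* if $h_v(x)\le2\log d$. Let $\tilde\Pi_x$ be the restriction of $\Pi_x$ to the ball of radius $2\ell T$ around $x$. This discards mass at most $e^{-cd}$. Consider any functional
$$\Psi=\tilde\Pi_x(z:\text{a given condition holds at }z),$$
where the condition involves only cones that are shallow at $x$ and active at $z$. We may take $q(v)=\tilde\Pi_x(h_v\ge-M)$ for shallow $v$, and $q(v)=0$ otherwise. Lemma 2.7(3) gives $q\le d^{-10}$, and (8) gives $\int q\,d\nu\le1$. Thus
$$\mathbb P(|\Psi-\mathbb E\Psi|>1/d)\le2e^{-d^8/4}.\tag{9}$$
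This permits a union bound over all pairs of net points.

If $x^\circ$ is the net point nearest to $x$, then $\|\Pi_x-\Pi_{x^\circ}\|_{\rm TV}\le1/d$. To see this, couple the first accepted moves using (2), and recall that no move occurs with probability at most $d^{-10}$. It remains to estimate means at net points.

*Property 3.* The $\tilde\Pi_{x^\circ}$-measure of the set where some cone shallow at $x^\circ$ has $h_j\ge0$ has mean at most $n_0$. By (9) it is $o(1)$. The remaining cones have $h_j(x)>0$, so there are at most $d^2$ of them. By Lemma 2.7(3), all their depths fall by at least $3\log d$, except with $\Pi_x$-probability $d^{-8}$.

*Property 4.* Under its hypotheses, every cone is shallow at both $x^\circ$ and $y^\circ$. So we may let $x,y$ be net points with $|x-y|\ge10R-1$, and in each functional count only cones shallow at its starting point. Let $\mathcal L'$ be the set of labels of cones with $h_j(x)\ge-H$.

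Let $E_z=\{v:0\le h_v(z)\le6,\ -H\le h_v(x)\le2\log d\}$. With probability $(1-o(1))\nu(E_z)$, exactly one shallow cone is active at $z$ and it lies in $E_z$. By (7) and (8),
$$\int_{h_v(x)<-H}\Pi_x(h_v\ge0)\,d\nu\le\frac{n_0e^H}d\sum_{i\ge0}e^{H+i+1}e^{-2(H+i)}\le\frac{5n_0}d.$$
Using (8) again, $\int\nu(E_z)\,\tilde\Pi_x(dz)\ge(1-e^{-3}-o(1))n_0$. Every cone in $E_z$ has its label in $\mathcal L'$, and $e^{-3}<0.05$. So (9) gives the bound on $\mathcal I(\mathcal L')$.

A point $z$ within $2\ell T$ of $y$ can fail to be in $\mathcal J(\mathcal L')$ in three ways.

(a) Two cones are active, or one has $h_j(z)>6$. This has probability at most $d^{-3\eta/2}+e^{-3}n_0$.

(b) An active cone has $h_j(x)\ge-H$. Then $\langle v_j,\hat x\rangle$ and $\langle v_j,\hat z\rangle$ are both at least $\frac12-2H/d$, so $\hat x+\hat z\ne0$. Also $|x-z|\ge9R$, and hence $\sqrt d\,|\hat x-\hat z|\ge6R$. The unit vector $u$ along $\hat x+\hat z$ therefore satisfies
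$$\langle v_j,u\rangle\ge(\tfrac12-2H/d)(1-9R^2/d)^{-1/2}\ge\tfrac12+R^2/d.$$
By (8) at $\sqrt d\,u$, this has probability at most $e^{-R^2/2}$.

(c) An active cone has $h_j(x)<-H$ and its label lies in $\mathcal L'$. Condition on the cones with $h_j(x)\ge-H$. By Property 1 we may assume there are at most $d^2e^H$ of them. The other cones form an independent Poisson process. So the conditional probability is at most $d^2e^H/|\mathcal L|\le1/d$.

Apply (9) to the three corresponding functionals, conditionally in case (c). Their total is at most $(e^{-3}+o(1))n_0$, which proves the bound on $\mathcal J(\mathcal L')$. ∎

Fix such a family. Put $\lambda_k=1+12/\eta+k$, and define
$$F_k=\vartheta\sum_jb_{jk}e^{\lambda_kh_j}\quad(1\le k\le m),\qquad F=\sum_{k=1}^mF_k,\qquad\psi=\varepsilon\log(1+F).$$
Inactive cones contribute very little. By Property 1, for $z\in\mathcal S_2$ and $\lambda\ge\lambda_0$,
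$$\sum_{j\text{ inactive}}e^{\lambda h_j(z)}\le\sum_{i\ge0}d^2e^{M+i+1}e^{-\lambda(M+i)}\le C/d.\tag{10}$$

**Lemma 2.9.** *We have $-C\varepsilon I\preceq\nabla^2\psi\preceq C\varepsilon dI$, $|\nabla\psi|\le C\varepsilon\sqrt d$ and $s_\psi\le C\varepsilon$. Moreover $d\pi/d\gamma\le1+o(1)$. In particular, (1) holds and $\|\pi-\gamma\|_{\rm TV}=o(1)$.*

*Proof.* The function $\psi/\varepsilon$ is the log-sum-exp of $0$ and the functions $\lambda_kh_j+\log(\vartheta b_{jk})$. Its gradient is a weighted average of their gradients. Its Hessian is the weighted average of their Hessians plus the weighted covariance of their gradients. This gives the derivative bounds.

Next, $e^{\Delta\psi/\varepsilon}$ is a convex combination of $1$ and the variables $e^{\lambda_k\Delta h_j}$. Jensen's inequality and Lemma 2.7(1) give $\mathbb Ee^{\pm\Delta\psi/\varepsilon}\le C$, so $s_\psi\le C\varepsilon$.

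Finally, $\psi\ge0$. By (10) and Property 2, $\psi\le C/d$ on a set of $\gamma$-measure $1-o(1)$. Thus $\int e^{-\psi}d\gamma=1-o(1)$. ∎

The bound on $s_\psi$ also gives
$$\|P^T(x,\cdot)-\Pi_x\|_{\rm TV}\le CT\varepsilon=o(n_0).\tag{11}$$

**Lemma 2.10.** *Let $x,y$ be as in Lemma 2.8(4), and let $B=T+m+1$. Every Markovian coupling started at $(x,y)$ has $\mathsf p_B\ge c\,\varepsilon d^{-4\eta}$.*

*Proof.* Put $\rho_k=\rho(\lambda_k)$. These numbers are distinct and exceed 1. Let $\tilde F=\sum_j\sum_{k=0}^{m+1}e^{\lambda_kh_j}$. Since $|h|e^{\lambda_kh}\le e^{\lambda_{k-1}h}+e^{\lambda_{k+1}h}$, Lemma 2.7 shows that on $\mathcal S_3$,
$$\mathbb E\Delta F_k=(\rho_k-1)F_k+O(\vartheta^2\tilde F),\qquad s_{F_k}=O(\vartheta\tilde F),\qquad s'_{F_k}=O(\vartheta^2\tilde F).$$
We also have $s_\psi\le\varepsilon s_F$ and $s_\psi'\le\varepsilon s_F'$. The inequality $0\le F-\log(1+F)\le F^2$ gives $\mathbb E\Delta\psi=\varepsilon\,\mathbb E\Delta F+O(\varepsilon\vartheta^2\tilde F^2)$.

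We apply Lemma 2.6 with
$$f_0=a_0,\quad\mu_0=1,\qquad f_k=-\tfrac{a_*}2\varepsilon(\rho_k-1)F_k,\quad\mu_k=1+a_*(\rho_k-1).$$
Here $m$, $L$ and $\bar\mu$ do not depend on $d$. By Lemma 2.5, $\mathsf{err}\le C\varepsilon\vartheta^2(1+\tilde F^2)$ on $\mathcal S_3$. Everywhere, $\mathsf{err}\le C(1+\tilde F)$.

Let $\mathcal I,\mathcal J$ be the sets from Lemma 2.8(4), and take $z\in\mathcal I\cup\mathcal J$. Then $\tilde F(z)\le C$ by (10). Lemma 2.7(1) and Minkowski's inequality give $P^s(\tilde F^2)(z)\le C$ for $s\le m$. The chain started at $z$ leaves $\mathcal S_3$ within $m$ steps with probability at most $e^{-cd}$. Therefore
$$O_k(z)=f_k(z)+O(\varepsilon\vartheta^2).\tag{12}$$

Now let $z\in\mathcal I$ and $z'\in\mathcal J$. By (10),
$$F_k(z)/\vartheta=b_ke^{\lambda_kh}+O(1/d),\qquad F_k(z')/\vartheta=b'_ke^{\lambda_kh'}+O(1/d).$$
Here $b\ne b'$ are labels, $h\in[0,6]$ and $h'\in[-\infty,6]$. Recall that $b_1=b_1'=1$. If $|h-h'|$ exceeds a small constant times $d^{-\eta}$, the first coordinates differ by at least $cd^{-\eta}$. If not, any coordinate with $b_k\ne b_k'$ does. Since $\vartheta=o(d^{-\eta})$, (12) gives
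$$\max_k|O_k(z)-O_k(z')|\ge c\,\varepsilon\vartheta d^{-\eta}.$$

By Lemma 2.8(4) and (11), every coupling has $\mathbb P(X_T\in\mathcal I,\ Y_T\in\mathcal J)\ge n_0/2$. Lemma 2.6 now yields $mL\,\mathsf p_B\ge c\,n_0\varepsilon\vartheta d^{-\eta}=c\,\varepsilon d^{-4\eta}$. ∎

### 2.6. Proof of the main result

Lemma 2.10 does not apply while a chain is deep inside a cone. Such a chain tends to move out, so we add a depth term to the Lyapunov function.

*Proof of Theorem 2.2.* Lemma 2.9 gives the claims about $U$ and $\pi$. On $\mathcal S_1$ we have $a=a_*+o(1)$ by (6), which gives the acceptance rate. The bound (3) is Lemma A.1.

For part 2, let $G=\{x\in\mathcal S_1:\Lambda(x)\le R^2\}$. Gaussian concentration and Lemmas 2.8(2) and 2.9 give $\pi(G^c)\le Ce^{-R^2/4}$. Let $\kappa=C_4\sigma^2R^2$, with $C_4$ chosen below, and define
$$V(x,y)=1\wedge\exp\big(100R^2-|x-y|^2+\kappa\Lambda(x)+\kappa\Lambda(y)\big).$$
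We verify the hypothesis of Lemma 2.4 with $r_*=10R$ and $u=e^{-R^2/2}$.

Let $x,y\in G$ with $V(x,y)<1$, so that $r=|x-y|>10R$. Take $B=T+m+1$ if $\Lambda(x),\Lambda(y)\le\log d$, and $B=T$ otherwise. Put
$$\Gamma=\Lambda(X_B)-\Lambda(x)+\Lambda(Y_B)-\Lambda(y).$$
By Lemmas 2.7(1) and 2.8(1),
$$\mathbb Ee^{2\Lambda(X_B)}\le1+C^B\sum_je^{2h_j(x)}\le d^Ce^{2\Lambda(x)}.$$
Applying Lemma 2.7(1) to the deepest cone at $x$ gives $\mathbb Ee^{2\Lambda(x)-2\Lambda(X_B)}\le d^C$. The same bounds hold for $Y$, so
$$\mathbb Ee^{|\Gamma|}\le d^C\qquad\text{and hence}\qquad\|\Gamma\|_{L^4}\le C\log d.\tag{13}$$

Suppose first that $r>20R$. On $\mathcal E\cap\{\Gamma\le R^2\}$, (4) gives $V(X_B,Y_B)\le e^{-R^2}$. So (13) yields $\mathbb EV(X_B,Y_B)\le u$.

Now suppose $r\le20R$. Since $s_\psi\le C\varepsilon\le\sigma r$, Lemma 2.3 applies with $\theta=1$. Put $g=Q\wedge1$ and $\Xi=-A+\kappa\Gamma$. On $\mathcal E$ we have $V(X_B,Y_B)\le V(x,y)e^{\Xi-g/2}$. Moreover,
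$$\Xi^2e^{|\Xi|}\le4A^2e^{2|A|}+4\kappa^2\Gamma^2e^{2\kappa|\Gamma|}.$$
By (13), the last term has mean $O(\kappa^2\log^2d)=o(\sigma^2R^2)$. Thus (5) gives
$$\mathbb EV(X_B,Y_B)\le V(x,y)\Big(1+C_3\sigma^2R^2\log d+\kappa\,\mathbb E\Gamma-\tfrac16\mathbb Eg\Big)+u_0,\tag{14}$$
where $C_3$ does not depend on $C_4$ once $d$ is large. Choose $C_4=2C_3$.

If $\Lambda(x)$ or $\Lambda(y)$ exceeds $\log d$, then $\Gamma\le-\log d$ with probability $1-o(1)$, by Lemma 2.8(3) and (11). With (13) this gives $\mathbb E\Gamma\le-\frac12\log d$. So the bracket in (14) is at most 1.

Otherwise, Lemmas 2.3(1) and 2.10 give $\mathbb Eg\ge c\,\varepsilon d^{-4\eta}\ge d^{\beta-1+5\eta}$. The two middle terms of the bracket are $O(d^{\beta-1}\log^3d)$, so again it is at most 1.

This verifies the hypothesis of Lemma 2.4. Two independent Gaussian vectors lie within $20R$ of each other with probability at most $e^{-d}$. Hence $(\pi\otimes\pi)(V)\le Ce^{-R^2/4}$, and
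$$\mathbb P\Big(\min_{t\le n}|D_t|\le5R\Big)\le CW(n+1)e^{-R^2/4}.$$
Since $R^2=d^\beta\log^2d$, the theorem follows. ∎

## 3. Well-conditioned targets

In Theorem 2.2 the step size suits the typical curvature of $U$, but the largest curvature grows with $d$. One might hope that a uniform Hessian bound restores fast coupling. It does not.

**Theorem 3.1.** *Fix $\ell>0$. There is $c>0$ such that for all large $d$ there is a smooth potential with*
$$\sup_x\|\nabla^2U(x)-I\|=o(1),\qquad\sup_x\Big|\frac{d\pi}{d\gamma}(x)-1\Big|=o(1),$$
*for which part 1 of Theorem 2.2 holds, and every $W$-warm Markovian coupling satisfies*
$$\mathbb P\big(|X_t-Y_t|\le\tfrac12\text{ for some }t\le d^{c\log\log d}\big)\le Wd^{-c\log\log d}.$$

Here we place $K\asymp\log d$ oscillating functions in the acceptance rate. To avoid splits, a coupling must match all of them. Matching them forces $|\xi_t|^2$ to be of order $K\sigma^2$, so the chains repel each other as if their difference diffused in $K$ dimensions.

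### 3.1. Construction of the target

Cosine perturbations of the Gaussian were used by Chewi et al. [9] to slow the mixing of the Metropolis-adjusted Langevin algorithm. We use many frequencies and random rotations, and the chain still mixes rapidly.

Let $K=\lfloor c_0\log d\rfloor$. For $1\le k\le K$, put $\rho_k=\frac14+\frac k{2K}$ and define $\omega_k\in[\frac12,2]$ by $e^{-\omega_k^2/2}=\rho_k$. Let $\mu_0=1$ and $\mu_k=1-a_*(1-\rho_k)$. For $k\ge1$,
$$\prod_{l\ne k}|\mu_k-\mu_l|\ge\frac{a_*}4\Big(\frac{a_*}{2K}\Big)^{K-1}(k-1)!\,(K-k)!\ge C^{-K}.$$
For $k=0$ the product is at least $(a_*/4)^K$. So in Lemma 2.6 we may take $L\le C^K$. We fix $c_0$ small enough that $L\le d^{1/10}$.

Given orthonormal bases $(v_{ki})_{i\le d}$ and phases $\varphi_{ki}$, define
$$N_k(x)=\frac1{\sqrt d}\sum_{i=1}^d\cos\Big(\frac{\omega_k\langle v_{ki},x\rangle}\sigma+\varphi_{ki}\Big),\qquad\psi=\varepsilon\sum_{k=1}^KN_k,\qquad\varepsilon=d^{-3/5}.$$
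Write $N=(N_1,\dots,N_K)$. Everywhere,
$$|N_k|\le\sqrt d,\qquad\sigma|\nabla N_k|\le2,\qquad\|\nabla^2N_k\|\le C\sqrt d,\qquad\mathbb E\Delta N_k=(\rho_k-1)N_k.$$
Thus $\psi$ and $\nabla^2\psi$ are uniformly $O(Kd^{-1/10})$, and (1) holds.

Let $G_0$ be the set of $x$ such that, for all $k$ and all $l\ne k$,
$$\big||x|-\sqrt d\big|,\ |N_k(x)|\le d^{1/20},\qquad\sigma|\langle\hat x,\nabla N_k(x)\rangle|,\ \sigma^2|\langle\nabla N_k(x),\nabla N_l(x)\rangle|\le d^{-9/20}.$$

**Lemma 3.2.** *The bases and phases can be chosen so that $\gamma(G_0^c)\le\exp(-cd^{1/10})$, and so that whenever $\frac12\le|u|\le K$, at least $K/2$ indices $k$ satisfy*
$$\Sigma_k(u):=\frac1d\sum_i\sin^2\Big(\frac{\omega_k\langle v_{ki},u\rangle}{2\sigma}\Big)\ge c.$$

*Proof.* Choose the bases independently from Haar measure. For fixed $u$, $\Sigma_k(u)$ has the law of $d^{-1}\sum_i\sin^2(sZ_i)$ with $s=\omega_k|u|/(2\sigma|Z|)$. Except with probability $e^{-cd}$ we have $\sqrt d/2\le|Z|\le2\sqrt d$. Then $s\in[1/(16\ell),2K/\ell]$, and the average is 2-Lipschitz in $s$.

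For each fixed $s$ in this interval, the mean is $(1-e^{-2s^2})/2\ge c$. Hoeffding's inequality on a grid of $O(K)$ values of $s$ gives $\mathbb P(\Sigma_k(u)<c)\le e^{-cd}$. So more than half of the indices fail with probability at most $2^Ke^{-cdK/2}$.

Each $\Sigma_k$ is $C$-Lipschitz in $u$, so it suffices to consider a net of $(CK)^d$ points. The union bound succeeds because $K/\log K\to\infty$.

Fix such bases and choose the phases independently and uniformly. For fixed $x$ and a fixed vector $u$ with $|u|\le2$, both $N_k(x)$ and $\sqrt d\,\sigma\langle u,\nabla N_k(x)\rangle$ are $C$-sub-Gaussian, by Hoeffding's inequality. Apply this with $u=\hat x$ and, conditionally on the phases of $N_l$, with $u=\sigma\nabla N_l(x)$. Fubini's theorem and concentration of $|Z|$ give $\mathbb E\gamma(G_0^c)\le\exp(-cd^{1/10})$. ∎

Let $B=2K+1$. Let $G$ be the set of starting points from which the chain stays in $G_0$ at times $0,\dots,B$ with probability at least $1-d^{-10}$. By stationarity and Markov's inequality, $\pi(G^c)\le\exp(-cd^{1/10})$.

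### 3.2. The cost of avoiding splits

**Lemma 3.3.** *Let $x,y\in G$ with $1\le|x-y|\le\sqrt K$, and let $1\le\theta\le K$. Every Markovian coupling started at $(x,y)$ satisfies*
$$\mathbb E[(\theta Q)\wedge1]\ge c\,\theta K^2\sigma^2.$$

*Proof.* If $\mathsf p_B\ge d^{-4/5}$, this follows from Lemma 2.3(1). So assume $\mathsf p_B<d^{-4/5}$.

Under a Gaussian proposal, the summands of $N_k$ are independent, as are those of its directional derivatives. Computing means and variances shows that on $G_0$,
$$s_{N_k}\le2d^{1/20},\qquad s'_{N_k}\le3d^{-9/20},\qquad s_\psi\le2Kd^{-11/20}.\tag{15}$$
Apply Lemma 2.6 with $f_0=a_0$ and $f_k=\frac{a_*}2\varepsilon(1-\rho_k)N_k$. Lemma 2.5 with $\delta=d^{-9/20}$ gives $\mathsf{err}\le CK/d$ on $G_0$. Everywhere, $\mathsf{err}\le C$. So for $t\le K$,
$$\mathbb E|N_k(X_t)-N_k(Y_t)|\le C\varepsilon^{-1}L\,(\mathsf p_B+K^2/d)\le Cd^{-1/10}.$$
Together with (4), this shows that with probability $1-o(1)$,
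$$|N(X_t)-N(Y_t)|\le1,\qquad Y_t\in G_0,\qquad|D_t|\ge\tfrac12\qquad\text{for all }t\le K.\tag{16}$$

Fix $t<K$, condition on $\mathscr F_t$, and suppose $\frac12\le|D_t|\le K$. The variable
$$\Theta_k=N_k(X_t+\sigma Z)-N_k(Y_t+\sigma Z)$$
is a sum of $d$ independent terms bounded by $2/\sqrt d$. For every $\varphi$ we have $\operatorname{Var}\sin(\varphi+\omega_kZ_1)\ge(1-\rho_k^2)^2/2$. The formula for a difference of cosines then gives $\operatorname{Var}\Theta_k\ge c\,\Sigma_k(D_t)$.

By Lemma 3.2 and the Berry–Esseen theorem, there is $c_1>0$ such that $\mathbb P(|\Theta_k|\le c_1)\le a_{\min}/4$ for at least $K/2$ indices. By Markov's inequality, $|\Theta|\ge c_1\sqrt K/2$ with probability at least $1-a_{\min}/2$.

The accepted moves of $X$ have mass at least $a_{\min}$ and are dominated by the proposal law. Also $X_{t+1}-D_t=Y_{t+1}+\xi_t$. So with conditional probability at least $a_{\min}/2$,
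$$|N(X_{t+1})-N(Y_{t+1}+\xi_t)|\ge c_1\sqrt K/2.\tag{17}$$

On $G_0$, the Gram matrix of the vectors $\sigma\nabla N_k$ has norm at most $4+o(1)$. If (16) and (17) both hold, Taylor's theorem at $Y_{t+1}$ gives
$$c_1\sqrt K/2-1\le3|\xi_t|/\sigma+C\sqrt{Kd}\,|\xi_t|^2.$$
This forces $|\xi_t|^2\ge c_2K\sigma^2$.

We conclude that for each $t<K$, the event
$$E_t=\{|\xi_t|^2\ge c_2K\sigma^2\}\cup\{|D_t|>K\}$$
has probability at least $a_{\min}/2-o(1)$. If $|D_t|>K$ for some $t<K$, then $Q\ge(K-\sqrt K)^2/K\ge1$. Since $\theta K^2\sigma^2=o(1)$, in all cases
$$(\theta Q)\wedge1\ge c_2\theta K\sigma^2\sum_{t<K}1_{E_t}.$$
Taking expectations finishes the proof. ∎

*Proof of Theorem 3.1.* The bounds on $\psi$ give the claims about $U$ and $\pi$, and part 1 of Theorem 2.2 follows as before. Let $p=c_3K$ for a small $c_3\le1$, and put $V(x,y)=1\wedge|x-y|^{-2p}$. We apply Lemma 2.4 with $r_*=1$ and $u=p^{-p/2}$.

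Let $x,y\in G$ with $r=|x-y|>1$. If $r>\sqrt p$, then (4) gives $\mathbb EV(X_B,Y_B)\le u$.

Otherwise put $\theta=p/r^2\in[1,K]$ and $g=(\theta Q)\wedge1$. Lemma 2.3 applies, by (15) and the definition of $G$. On $\mathcal E$ it gives
$$|D_B|^2/r^2\ge1+(\theta A+g)/p,\qquad\theta|A|\le p/2.$$
Since $\log(1+z)\ge z-z^2$ for $z\ge-\frac12$, and $p\ge4$, it follows that on $\mathcal E$,
$$V(X_B,Y_B)\le V(x,y)e^{\Xi-g/2},\qquad\Xi=-\theta A+\min(\theta^2A^2,\theta|A|).$$
Now (5) and Lemmas 2.3 and 3.3 give
$$\mathbb EV(X_B,Y_B)\le V(x,y)\big(1+C\theta Kp\sigma^2-c\,\theta K^2\sigma^2\big)+u_0.$$
For small $c_3$ this is at most $V(x,y)+u$.

Finally, $u_0$, $\pi(G^c)$ and $(\pi\otimes\pi)(V)$ are all at most $u$, and $p\log p\ge c\log d\log\log d$. Lemma 2.4 gives the result. ∎

## 4. Consequences for common coupling methods

In this section $\pi$ is either of our two targets. We put $n_d=\lfloor e^{d^\beta}\rfloor$ for the first and $n_d=\lfloor d^{c\log\log d}\rfloor$ for the second.

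### 4.1. Unbiased estimators and convergence diagnostics

The methods of [3, 14] advance one chain by a lag of $J$ steps. They then run both chains under a transition kernel coupling until they meet.

**Corollary 4.1.** *Initialize the two chains independently from $\gamma$. For every lag and every transition kernel coupling, the number $\tau$ of coupled steps exceeds $n_d$ with probability $1-o(1)$.*

*Proof.* The coupled phase starts from $\gamma P^J\otimes\gamma$, which is within $o(1)$ of $\pi\otimes\pi$ in total variation. Apply Theorem 2.2 or 3.1 with $W=1$. ∎

So one unbiased estimate typically costs at least $n_d$ steps. The diagnostic of [3] bounds the distance to stationarity at time $t$ by $\mathbb E\lceil(\tau-t)/J\rceil_+$. This bound is at least $1-o(1)$ for all $t\le n_d$, although the true distance is $o(1)$ from the start.

### 4.2. Contractive couplings

Recent efficiency guarantees for unbiased MCMC assume a kernel coupling that contracts some metric [19]. Our results limit the possible contraction rate for every choice of metric.

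**Corollary 4.2.** *Let $\mathsf d\ge0$ be measurable. Suppose a transition kernel coupling satisfies $\mathbb E\,\mathsf d(X_1,Y_1)\le(1-\lambda)\mathsf d(x,y)$ from all $(x,y)$, where $0\le\lambda\le1$. If $\mathsf d_*=\inf_{|x-y|\ge1/2}\mathsf d(x,y)>0$, then*
$$\lambda\le\frac1{n_d}\log\frac{2\,(\pi\otimes\pi)(\mathsf d)}{\mathsf d_*}.$$

*Proof.* Start from $\pi\otimes\pi$. Then $\mathsf d_*/2\le\mathbb E\,\mathsf d(X_{n_d},Y_{n_d})\le e^{-\lambda n_d}(\pi\otimes\pi)(\mathsf d)$. ∎

## 5. Discussion

On our targets, (3) and [13] show that a maximal coupling of the paths meets in $O(d\log d)$ steps from typical starting points. No Markovian coupling meets in polynomial time. The reason is Lemma 2.6: the acceptance rate is a clock whose speed depends on the state, and a Markovian coupling must keep the two clocks synchronized.

These are worst-case results. The targets are built for a given $d$ and $\ell$, and we make no claim about Gaussian or product targets. There is no conflict with the scaling limits of [20], which track $|X_t-Y_t|^2/d$, because our barriers lie at distances $o(\sqrt d)$. We also do not cover much smaller step sizes, where rejections are rare and coupling arguments for Metropolis-type chains can succeed [5, 6, 10, 11].

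Several questions remain. We do not know whether $d^{c\log\log d}$ can be improved to $\exp(d^c)$ when the condition number is bounded. Lemma 2.6 holds for any MH kernel whose proposals almost surely move, so similar barriers may exist for gradient-based algorithms. The most useful next step may be to leave the Markovian class, for example by aligning the accepted moves of the two chains instead of their iterations. Explicit non-Markovian constructions have recently proved effective for kinetic Langevin dynamics [4, 8].

## Appendix A. Upper bounds

**Lemma A.1.** *Every target satisfying (1) satisfies (3).*

*Proof.* We use [1, Theorem 18], together with that paper's isoperimetric bound for strongly convex potentials and its close-coupling bound for Metropolis kernels. Suppose $U$ is $\frac12$-strongly convex, $\sigma\le1$ and $a\ge a_{\min}$. These results give $\chi^2(\mu P^n,\pi)\le e^{-2s}$ for Gaussian RWM whenever $s\ge1$ and
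$$n\ge C(a_{\min})\big(\log u+\sigma^{-2}(\log\log u+s)\big),\qquad u=16\vee\chi^2(\mu,\pi).$$

Let $\mu$ be the law of the first accepted move from $x$. Its density is at most $1/a_{\min}$ times the proposal density. Since $|\nabla\psi|\le\sqrt d$, the density of $\pi$ at $z$ is at least $e^{-|z|^2-Cd}$. Hence $\log u\le C(|x|^2+d\log d)$.

The time of the first accepted move is independent of its location, and it exceeds $Cs$ with probability at most $e^{-s}/2$. Since total variation is at most $\frac12\sqrt{\chi^2}$, the claim follows. ∎

The next result shows that Theorem 2.2 cannot hold with any exponent $\beta>1$ for targets of this kind.

**Lemma A.2.** *Under (1), from any $W$-warm start there is a Markovian coupling with $\mathbb P(\tau>e^{Cd\log d})\le We^{-d}$.*

*Proof.* Work in rounds. In each round, run the chains independently for $d^4$ steps, and then use a maximal coupling of the kernels for one step.

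Suppose both chains start a round in the ball of radius $d$. By (3), their joint law before its last step is within $2e^{-d^2}$ of $\pi\otimes\pi$. By (1), this ball has $\pi$-measure at least $1-e^{-cd^2}$. Partition it into $e^{O(d\log d)}$ cells of diameter at most $d^{-2}$. By Cauchy–Schwarz, the chains share a cell with probability at least $e^{-Cd\log d}$. By (2), they then meet with probability at least $a_{\min}/2$.

Now take $e^{C'd\log d}$ rounds, with $C'$ large. A chain leaves the ball during these rounds with probability at most $We^{O(d\log d)-cd^2}$. The probability that both stay inside and every round fails is at most $e^{-2d}$. ∎
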